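\documentclass[11pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{Numerical Ranges of $n$-by-$n$ Nilpotent Matrices:\\ The Number of Flat Portions on the Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Militzer, Patton, Spitkovsky and Tsai showed that a nilpotent matrix of size $4$ has at most two flat portions on the boundary of its numerical range. We extend their theorem to every size $n$, with the bound $\binom{n-1}{2}-\lfloor (n-1)^2/8\rfloor$. It is attained for $n\le5$. In particular, the maximum for $5$-by-$5$ matrices is four, whereas Gau and Wu conjectured three. For large $n$ the bound is about $3n^2/8$, and we construct nilpotent matrices with $n^2/3-O(n^{3/2})$ flat portions.
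\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the usual scalar product and norm on $\C^n$. The {\em numerical range} of an $n$-by-$n$ matrix $A$ is the compact convex set
\[ F(A)=\{\langle Ax,x\rangle\colon x\in\C^n,\ \|x\|=1\}. \]
Write $A=H+iK$ with $H,K$ hermitian. By a theorem of Kippenhahn \cite{Ki}, the set $F(A)$ is determined by the polynomial
\[ p_A(u,v,w)=\det(uH+vK+wI). \]

A {\em flat portion} of $\partial F(A)$ is a maximal line segment of positive length in this boundary. Let $f(A)$ be the number of flat portions. Each of them comes from a singular point of the curve $p_A=0$. Counting singular points gives $f(A)\le\binom n2$, and $f(A)\le\binom{n-1}2$ when $p_A$ is irreducible; see \cite{GW,Cox}. For $n=4$ the sharp bound is $4$, by Brown and Spitkovsky \cite{BS}.

We are concerned with nilpotent matrices, and denote by $N_n$ the maximum of $f(A)$ over those of size $n$. It is known that $N_2=0$ and $N_3=1$ \cite{KRS}. Gau and Wu \cite{GW} conjectured that $N_n\le n-2$ for $2\le n\le5$ and $N_n\le 2(n-4)$ for $n\ge6$. They verified these bounds for matrices having a principal submatrix of size $n-1$ whose numerical range is a disk centered at the origin, and gave an example showing that $N_4\ge2$. The case $n=4$ was settled in \cite{MPST}.

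\begin{theorem}\label{th:MPST} {\em [Militzer--Patton--Spitkovsky--Tsai]} If $A$ is nilpotent of size $4$, then $f(A)\le2$. \end{theorem}

The extremal matrices were studied further in \cite{Cox}. The proof of Theorem~\ref{th:MPST} relies on computations with the coefficients of $p_A$ which are particular to quartics.

In this paper we prove that
\begin{equation}\label{main}
N_n\le b(n):=\binom{n-1}{2}-\left\lfloor\frac{(n-1)^2}{8}\right\rfloor\qquad\text{for all } n.
\end{equation}
For $n=2,3,4,5,6$ the values of $b(n)$ are $0,1,2,4,7$, so \eqref{main} contains Theorem~\ref{th:MPST}. Section~\ref{s:pre} explains how to recognize flat portions, and how to obtain a nilpotent matrix from a polynomial. In Section~\ref{s:braid} we attach a braid to $A$ and express nilpotency as an inequality between braids. From it \eqref{main} is derived in Section~\ref{s:proof} (Theorem~\ref{th:main}). In Section~\ref{s:small} we show that $N_5=4$ (Theorem~\ref{th:five}), so that the Gau--Wu conjecture fails in the first case left open by \cite{MPST}, and that $N_6\ge6$. Finally, in Section~\ref{s:large} (Theorem~\ref{th:large}) we show that
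\[ N_n\ge \tfrac13n^2-O(n^{3/2}), \]
which is asymptotically $8/9$ of $b(n)$. The exact value of $N_n$ for $n\ge6$ is not determined here, and the gap between the constants $1/3$ and $3/8$ remains open.

Our tools come from the topology of real algebraic curves. The method of restricting such curves by quasipositive braids and link signatures is due to Orevkov \cite{Or99}, and builds on work of Rudolph \cite{Ru}. The constant $3/8$ is that of Petrovsky's inequality \cite{Pe}. Both constants occur in related extremal problems: in \cite{Or12}, where braids of the form $\sigma_1^{-N}\Delta$ are used to study the deepest ovals of pseudoholomorphic curves, and in \cite{BDIM}, for curves with finitely many real points.

\section{Flat portions and the polynomial $p_A$}\label{s:pre}

Put $H_\theta=\re(e^{-i\theta}A)=H\cos\theta+K\sin\theta$. The largest eigenvalue $h(\theta)$ of $H_\theta$ is the support function of $F(A)$. By Rellich's theorem \cite{Ka}, the eigenvalues can be labeled as real analytic functions $\lambda_1(\theta),\ldots,\lambda_n(\theta)$ on $\R$. We begin with a standard test.

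\begin{lemma}\label{l:kink} The following are equivalent:

(i) $\partial F(A)$ has a flat portion with outer normal $e^{i\theta_0}$;

(ii) $h$ is not differentiable at $\theta_0$;

(iii) $\lambda_j(\theta_0)=\lambda_k(\theta_0)=h(\theta_0)$ and $\lambda_j'(\theta_0)\ne\lambda_k'(\theta_0)$ for some $j,k$.
\end{lemma}
\begin{proof} The jump of the derivative of a support function is the length of the corresponding face. The one-sided derivatives of $h=\max_j\lambda_j$ are the largest and the smallest of the numbers $\lambda_j'(\theta_0)$ with $\lambda_j(\theta_0)=h(\theta_0)$. \end{proof}

By a {\em node} of a real polynomial in two variables we mean a real zero which is a non-degenerate saddle point. The next test is a variant of one in \cite[Section~2]{Cox}.

\begin{lemma}\label{l:node} Let $(u_0,v_0)$ be a node of $G(u,v)=p_A(u,v,1)$ which can be joined to the origin by a path containing no other zero of $G$. Then $\partial F(A)$ has a flat portion on the line $u_0x+v_0y+1=0$. \end{lemma}
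\begin{proof} Write $(u_0,v_0)=-(\cos\theta_0,\sin\theta_0)/\lambda_0$ with $\lambda_0>0$. The matrix $I+uH+vK$ is positive definite along the path until the node is reached. Hence $\lambda_0=h(\theta_0)$. The function
\[ \prod_k(\lambda-\lambda_k(\theta))=\lambda^nG(-\lambda^{-1}\cos\theta,-\lambda^{-1}\sin\theta) \]
has a non-degenerate critical point at $(\theta_0,\lambda_0)$. So exactly two factors vanish there, and their gradients differ. Now apply Lemma~\ref{l:kink}. \end{proof}

Our examples rest on the Helton--Vinnikov theorem \cite{HV}, in the form given in \cite{LPR}. Let $p(u,v,w)$ be a real form of degree $n$ with $p(0,0,1)=1$, such that $p(u,v,\cdot)$ has only real roots for all $u,v\in\R$. Then $p=\det(uH+vK+wI)$ for some real symmetric $n$-by-$n$ matrices $H,K$.

\begin{prop}\label{p:real} Let $p=w^n+(u^2+v^2)q$, where $q$ is a real form of degree $n-2$. If $p(u,v,\cdot)$ has only real roots for all $u,v\in\R$, then $p=p_A$ for a nilpotent $n$-by-$n$ matrix $A$. \end{prop}
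\begin{proof} Take $H,K$ as above and $A=H+iK$. Then $\det(A+wI)=p(1,i,w)=w^n$. \end{proof}

\begin{corollary}\label{c:real} Let $R(x,\lambda)=\lambda^n+\sum_{j=2}^nc_j(x)\lambda^{n-j}$, where the $c_j$ are real polynomials with $\deg c_j\le j-2$ and $c_j(-x)=(-1)^jc_j(x)$. If $R(x,\cdot)$ has only real roots for $x\in[-1,1]$, then there is a nilpotent matrix $A$ with $\det(\lambda I-H_\theta)=R(\cos\theta,\lambda)$. \end{corollary}
\begin{proof} Replace $\lambda$ by $w$, and each power $x^l$ in $c_j$ by $(-u)^l(u^2+v^2)^{(j-l)/2}$. The resulting form satisfies the hypotheses of Proposition~\ref{p:real}. \end{proof}

\section{The braid of a nilpotent matrix}\label{s:braid}

We recall some facts about the braid group $B_r$; see \cite{Bi}. A motion of $r$ distinct points in $\C$ which starts and ends on the real axis defines an element of $B_r$. The generator $\sigma_j$ exchanges the $j$th and $(j+1)$st points counterclockwise. Let $e(\beta)$ be the exponent sum of a braid $\beta$, let $\delta=\sigma_1\cdots\sigma_{r-1}$, and let $\Delta$ be the counterclockwise half-turn of all the points. Then $\Delta$ is a positive word which contains every generator and ends with $\sigma_1$. Moreover,
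\[ e(\Delta)=\tbinom r2,\qquad \Delta\sigma_j=\sigma_{r-j}\Delta,\qquad \Delta^2=\delta^r, \]
and $\Delta^2$ is central.

A braid is {\em quasipositive} if it is a product, possibly empty, of conjugates of the $\sigma_j$. Write $\alpha\preceq\beta$ if $\alpha^{-1}\beta$ is quasipositive. This relation is transitive, is preserved by multiplication on either side, and is reversed by inversion. It implies $e(\alpha)\le e(\beta)$. If $\alpha$ is obtained by deleting letters from a positive word $\beta$, then $\alpha\preceq\beta$.

Let $P(z,\mu)$ be a complex polynomial, monic in $\mu$, whose roots $\mu$ are simple for all $z$ on a positively oriented Jordan curve. The braid traced by these roots is a product of conjugates of the local braids at the zeros of the discriminant inside the curve. Each local braid is quasipositive \cite{Ru}.

\begin{lemma}\label{l:local} Let $g_1,\ldots,g_r$ be distinct real analytic germs at $0$, and let $c_1\le\dots\le c_r$ be their values at $0$. Let $\tau$ run from $-\varepsilon$ to $\varepsilon$ along a small semicircle in the upper half-plane. Then the points $g_k(\tau)$ trace the inverse of a positive word, and this word contains $\sigma_j$ whenever $c_j=c_{j+1}$. \end{lemma}
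\begin{proof} We use induction on the largest order of vanishing of a difference $g_j-g_k$. Germs with different values at $0$ stay apart. So it suffices to consider a group of germs $g_k=c+\tau\tilde g_k$ with a common value $c$. The argument of $\tau$ decreases by $\pi$. Hence the braid of this group is a clockwise half-turn followed by the braid of the $\tilde g_k$. The induction hypothesis applies to the latter. \end{proof}

\begin{prop}\label{p:braid} Let $A\ne0$ be nilpotent, let $N=f(A)$, and let $r$ be the number of distinct functions among $\lambda_1,\ldots,\lambda_n$. Then $N\le\binom{r-1}2$. If $r\ge4$, then
\begin{equation}\label{key} \Delta\sigma_1^N\preceq\gamma^{\,r-1} \end{equation}
for some conjugate $\gamma$ of $\delta$ in $B_r$. \end{prop}
\begin{proof} No $H_\theta$ is scalar, since otherwise $A$ would be normal and nilpotent, hence zero. In particular $r\ge2$. Let $\lambda_1,\ldots,\lambda_r$ be the distinct functions. Let $P(z,\mu)$ be the product of the distinct irreducible factors of $\det(\mu I-A-zA^*)$, taken monic in $\mu$. Since $A+e^{2i\theta}A^*=2e^{i\theta}H_\theta$, we have
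\begin{equation}\label{roots} P(e^{2i\theta},\mu)=\prod_{k=1}^r\bigl(\mu-2e^{i\theta}\lambda_k(\theta)\bigr). \end{equation}
Nilpotency gives $P(0,\mu)=\mu^r$.

Choose $\theta_0$ at which $\lambda_1,\ldots,\lambda_r$ take distinct values. These functions are holomorphic near the segment $[\theta_0,\theta_0+\pi]$, and there are finitely many points of the segment at which two of them coincide. Let $\theta$ traverse the segment, bypassing each such point along a small semicircle in the upper half-plane. By Lemma~\ref{l:local}, the points $\lambda_k(\theta)$ trace a braid $\omega^{-1}$, where $\omega$ is a positive word.

The outer normal of a flat portion is $\pm e^{i\theta}$ for some $\theta\in(\theta_0,\theta_0+\pi)$. By Lemma~\ref{l:kink} and the identity $H_{\theta+\pi}=-H_\theta$, the two largest of the numbers $\lambda_1(\theta),\ldots,\lambda_r(\theta)$ coincide in the case of the plus sign, and the two smallest in the case of the minus sign. If both cases occur for one $\theta$, they concern different groups of eigenvalues. Thus at least $N$ letters of $\omega$ belong to $\{\sigma_1,\sigma_{r-1}\}$.

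Along our path, $z=e^{2i\theta}$ describes a positively oriented Jordan curve around $0$. The factor $e^{i\theta}$ in \eqref{roots} adds a half-turn, so the roots of $P$ trace the braid $\omega^{-1}\Delta$. This braid does not change when a small multiple of $z$ is added to $P$. After such a change we may assume that
\[ P(z,\mu)=\mu^r+cz+O(|z|^2+|z\mu|),\qquad c\ne0, \]
near the origin. The local braid at $z=0$ is then a rotation of a regular $r$-gon through $2\pi/r$, and is conjugate to $\delta$. Consequently
\[ \gamma\preceq\omega^{-1}\Delta \]
for some conjugate $\gamma$ of $\delta$. Comparing exponent sums gives $N\le e(\omega)\le\binom r2-(r-1)=\binom{r-1}2$.

Now invert the last relation and multiply by $\Delta^2=\gamma^r$, to get $\Delta\omega\preceq\gamma^{r-1}$. For $r\ge4$ the generators $\sigma_1$ and $\sigma_{r-1}$ commute, so $\sigma_{r-1}^a\sigma_1^{N-a}\preceq\omega$ for some $0\le a\le N$. Finally, $\Delta\sigma_{r-1}^a\sigma_1^{N-a}=\sigma_1^a\Delta\sigma_1^{N-a}$ is conjugate to $\Delta\sigma_1^N$. \end{proof}

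\section{Proof of the main result}\label{s:proof}

To turn \eqref{key} into a numerical inequality we need a monotone invariant of braids. Represent $\beta\in B_r$ by a word of length $\ell$ in which every generator or its inverse occurs. The closure of $\beta$ bounds a connected surface made of $r$ disks and $\ell$ bands. Let $S$ be the symmetrized Seifert matrix of this surface, of size $\ell-r+1$, with the sign convention that $S=[-2]$ for $\sigma_1^2\in B_2$. The signature $\operatorname{sign}S$ and the nullity $\operatorname{null}S$ are link invariants: any connected Seifert surface gives the same values \cite{Mu}. Hence
\begin{equation}\label{kappa} \kappa(\beta)=\tfrac12\bigl(e(\beta)-r+1-\operatorname{sign}S+\operatorname{null}S\bigr) \end{equation}
depends only on the conjugacy class of $\beta$. The next lemma is a form of Murasugi's inequality.

\begin{lemma}\label{l:mono} If $\alpha\preceq\beta$, then $\kappa(\alpha)\le\kappa(\beta)$. \end{lemma}
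\begin{proof} By \eqref{kappa}, $\kappa$ is the number of non-positive eigenvalues of $S$ minus the number of negative letters in the word. Passing from $\alpha gg^{-1}$ to $\alpha g\sigma_jg^{-1}$ adds one positive band, and borders $S$ by one row and one column. By interlacing, the number of non-positive eigenvalues does not decrease. \end{proof}

We will use the following case of Steenbrink's formula \cite{St}. Let $\varphi(x,y)$ be quasi-homogeneous of degree $1$ with weights $a,b$, and with an isolated singularity. The symmetrized Seifert form on its Milnor fiber is the intersection form of $\varphi(x,y)+z^2$. It has size $(a^{-1}-1)(b^{-1}-1)$, and the number of its positive eigenvalues is
\begin{equation}\label{steen} 2\,\#\{(i,j)\in\mathbb Z^2\colon i,j\ge1,\ ia+jb<1/2\}. \end{equation}
In particular, the closure of $\delta^q$ is the link of $y^r-x^q$, and so
\begin{equation}\label{torus} \kappa(\delta^q)=(r-1)(q-1)-2\,\#\{i,j\ge1\colon i/q+j/r<1/2\}. \end{equation}

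\begin{lemma}\label{l:odd} If $r=2g+1\ge5$ and $N\ge0$, then
\[ \kappa(\Delta\sigma_1^N)=\tbinom{r-1}2-2\lfloor(g-1)^2/4\rfloor+N. \]
\end{lemma}
\begin{proof} The roots of $y^r-x^gy$ are symmetric about the origin, and make a half-turn when $x$ goes once around $0$. So the closure of $\Delta$ is the link of this polynomial, whose weights are $2/r$ and $1/r$. Both its Milnor fiber and the surface of the word $\Delta$ have first Betti number $\binom{r-1}2$. There are $\lfloor(g-1)^2/4\rfloor$ pairs $i,j\ge1$ with $2i+j\le g$, and \eqref{steen} settles the case $N=0$.

Let $S_N$ be the matrix $S$ for the word $\Delta\sigma_1^N$, and $d_N=\det S_N$. We use the basis of loops passing through two consecutive bands of the same index. For $N\ge1$, the last loop in $S_{N+1}$ has pairing $-2$ with itself, $\pm1$ with the last loop in $S_N$, and $0$ with all the others. Therefore
\begin{equation}\label{rec} d_{N+1}+d_{N-1}=-2d_N,\qquad N\ge1. \end{equation}

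Let $\psi_t$ be the reduced Burau representation. Up to a unit, the Alexander polynomial of the closure of $\beta$ is $\det(I-\psi_t(\beta))(1-t)/(1-t^r)$; see \cite{Bi}. Since $r$ is odd, it follows that $|d_N|=|\det(I-T)|$, where $T=\psi_{-1}(\Delta\sigma_1^N)$. The matrices $\psi_{-1}(\sigma_j)$ are unipotent, and $\psi_t(\Delta^2)=t^rI$. Moreover,
\begin{equation}\label{square} (\Delta\sigma_1^N)^2=\Delta^2\sigma_{r-1}^N\sigma_1^N, \end{equation}
where $\sigma_1$ and $\sigma_{r-1}$ commute. So $-T^2$ is unipotent. The real matrix $T$ of size $2g$ thus has the eigenvalues $i$ and $-i$, each of multiplicity $g$, and $|d_N|=2^g$ for all $N$.

Now \eqref{rec} forces $d_{N+1}=-d_N\ne0$ for all $N\ge0$. By interlacing, $S_{N+1}$ has exactly one more negative eigenvalue than $S_N$. \end{proof}

\begin{theorem}\label{th:main} If $A$ is an $n$-by-$n$ nilpotent matrix, then the number of flat portions on $\partial F(A)$ is at most
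\[ b(n)=\binom{n-1}{2}-\left\lfloor\frac{(n-1)^2}{8}\right\rfloor. \]
\end{theorem}
\begin{proof} We may assume that $N=f(A)\ge1$. Let $r\le n$ be as in Proposition~\ref{p:braid}. Since $b$ is non-decreasing, it is enough to show that $N\le b(r)$. For $r\le3$ this is the first assertion of that proposition. So let $r\ge4$.

{\sl Case 1.} $r=2g$. Squaring \eqref{key}, using \eqref{square} and canceling $\Delta^2=\gamma^r$, we obtain
\[ \sigma_{r-1}^N\sigma_1^N\preceq\gamma^{\,r-2}. \]
The closure of the left side is the split union of two $(2,N)$ torus links and $r-4$ unknots. Its signature is $-2(N-1)$ and its nullity is $r-3$. Hence $\kappa(\sigma_{r-1}^N\sigma_1^N)=2N-2$.

For $q=r-2$, the pairs counted in \eqref{torus} are the interior lattice points of a right triangle with the coprime legs $g-1$ and $g$. There are $(g-1)(g-2)/2$ of them. By Lemma~\ref{l:mono},
\[ 2N-2\le(2g-1)(2g-3)-(g-1)(g-2)=3g^2-5g+1. \]
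Since $2b(r)=3g^2-5g+2$, this says that $2N\le2b(r)+1$. Thus $N\le b(r)$.

{\sl Case 2.} $r=2g+1$. For $q=r-1$, the condition in \eqref{torus} is equivalent to $i+j\le g$. Hence $\kappa(\delta^{r-1})=(r-1)(r-2)-g(g-1)$. From \eqref{key} and Lemmas~\ref{l:mono} and~\ref{l:odd},
\[ N\le\tbinom{r-1}2-g(g-1)+2\lfloor(g-1)^2/4\rfloor=\tbinom{r-1}2-\lfloor g^2/2\rfloor=b(r).\qedhere \]
\end{proof}

\section{Case of 5-by-5 and 6-by-6 matrices}\label{s:small}

It was shown in \cite{MPST} that $f(A)\le2$ for unitarily reducible nilpotent matrices of size $5$. Without the reducibility assumption the answer is as follows.

\begin{theorem}\label{th:five} The numerical range of a $5$-by-$5$ nilpotent matrix has at most four flat portions on its boundary, and four can occur. \end{theorem}
\begin{proof} The upper bound is Theorem~\ref{th:main}. For the example, put
\[ X(t)=2t^5-9t^3+\tfrac{37}8t,\qquad \Lambda(t)=t^3-3t,\qquad R(x,\lambda)=\prod_{k=1}^5(\lambda-\Lambda(t_k)), \]
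where $t_1,\ldots,t_5$ are the roots of $X(t)=x$. The coefficient $c_j$ of $\lambda^{5-j}$ is a real polynomial in $x$. It has the parity of $j$, because $X$ and $\Lambda$ are odd. Its degree is at most $3j/5$, because $t_k=O(|x|^{1/5})$ for large $x$. Hence $c_1=0$, and $\deg c_j\le j-2$ for $j\ge2$.

At $t=\frac12,1,\frac32,2$ the odd polynomial $X$ takes the values $\frac54,-\frac{19}8,-\frac{33}4,\frac54$. So for $|x|\le1$ the roots are real and simple, with
\[ t_1\in(-2,-\tfrac32),\quad t_2\in(-1,-\tfrac12),\quad t_3\in(-\tfrac12,\tfrac12),\quad t_4\in(\tfrac12,1),\quad t_5\in(\tfrac32,2). \]
By Corollary~\ref{c:real}, there is a nilpotent $A$ for which the eigenvalues of $H_\theta$ are the numbers $\Lambda(t_k)$ at $x=\cos\theta$. Note that $\Lambda(t_k)<11/8$ for $k=1,3,4$.

Modulo $t^2+st+s^2-3$ we have
\begin{equation}\label{mod}
\Lambda(t)\equiv s^3-3s,\qquad X(t)\equiv-2\left(s^2-\tfrac54\right)\left(s^2-\tfrac74\right)t+(3-2s^2)(s^3-3s).
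\end{equation}
Let $t_\pm(s)$ be the roots of this quadratic. For $s=-\sqrt5/2$ they are $(\sqrt5\pm\sqrt{33})/4$, and for $s=-\sqrt7/2$ they are $(\sqrt7\pm\sqrt{27})/4$. In each case $(X,\Lambda)$ sends both roots to the same point, namely to
\[ \left(\frac{7\sqrt5}{16},\frac{7\sqrt5}8\right)\quad\text{and}\quad\left(-\frac{5\sqrt7}{16},\frac{5\sqrt7}8\right), \]
respectively. Here $|x|<1$ and $\lambda>11/8$. Thus at both points $\Lambda(t_2)=\Lambda(t_5)$ is the largest eigenvalue.

Near either point, parametrize the two branches of the curve by $s$. By \eqref{mod}, they have the same $\lambda$-coordinate $s^3-3s$, whose derivative is not zero. The difference of their $x$-coordinates is $-2(s^2-\frac54)(s^2-\frac74)(t_+-t_-)$, which has a simple zero. So the branches cross transversally. Each of the two values of $x$ equals $\cos\theta$ for two angles, with $\sin\theta\ne0$. Lemma~\ref{l:kink} yields four flat portions. \end{proof}

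For $n=6$ the conjectured bound was $4$.

\begin{prop}\label{p:six} The number $N_6$ is either $6$ or $7$. \end{prop}
\begin{proof} Since $b(6)=7$, only an example is needed. The cubic $\varphi(t)=(t^2-1)(t+2)$ has its local minimum $c\in(-3,0)$ at $t_*=(\sqrt7-2)/3$. Put
\[ X=c+(\tfrac12-c)x^2,\qquad Z=10-\lambda^2,\qquad R(x,\lambda)=(X-2Z)^2-Z^2(Z+1). \]
The roots in $Z$ are the numbers $t^2-1$ with $\varphi(t)=X$. For $|x|\le1$ the latter equation has three real roots, with $-3<t_1<-\frac32<t_2\le t_3<\frac32$. So Corollary~\ref{c:real} applies. The eigenvalues are $\pm(11-t_k^2)^{1/2}$, and
\[ h(\theta)^2=11-\min(t_2^2,t_3^2),\qquad x=\cos\theta. \]
At $X=0$ we have $t_2=-1$ and $t_3=1$, and the derivatives of $t_2^2$ and $t_3^2$ with respect to $X$ are $1$ and $1/3$. This gives four angles at which $h$ is not differentiable. Near $x=0$ the minimum is $t_2^2$, where $t_2=t_*-a|x|+O(x^2)$ with $a>0$. This gives two more, $\theta=\pm\pi/2$. \end{proof}

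\section{Case of large matrices}\label{s:large}

It remains to bound $N_n$ from below. We will construct a polynomial in $x,y$ whose roots in $y$ are real, with the two largest roots crossing many times as $x$ varies. It is glued from pieces in the manner of Viro's patchworking \cite{Vi}, with the nodes retained as in \cite{Sh}. The gluing needed here is elementary and is proved in full. The main piece uses the rational interpolants of the square root familiar from Newman's work \cite{Ne}.

A polynomial $B=\sum_{i=0}^Da_i(x)y^i$ {\em of height} $D$ is regarded as having $D$ roots $y$ for each $x$, with $y=\infty$ counted as a root when $a_D(x)=0$.

\begin{lemma}\label{l:block} Let $d\ge2$ and $D=d+1$, and let $M\ge2$ be even. There exist a real polynomial $B=\sum_{i=0}^Da_i(x)y^i$ with $\deg a_i\le3M+D$, and numbers $0<\xi_1<\xi_2<\xi_3<\xi_4$, such that the following hold for $x>0$.

(i) The roots of $B(x,\cdot)$ are real or infinite. They are simple, except for double roots at $2dM$ nodes of $B$. At each node, $\xi_2<x<\xi_3$ and the double root is the only positive root.

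(ii) All $a_i(x)$ are positive for $x<\xi_1$.

(iii) $a_0$ is negative on $(\xi_1,\xi_2)$ and positive outside $[\xi_1,\xi_2]$, and $a_1(\xi_1)>0>a_1(\xi_2)$.

(iv) $a_D$ is negative on $(\xi_3,\xi_4)$ and positive outside $[\xi_3,\xi_4]$, and $a_{D-1}(\xi_3)<0<a_{D-1}(\xi_4)$.

(v) Arbitrary real values at the nodes are taken by some polynomial $\sum_{0<i<D}c_i(x)y^i$ with $\deg c_i\le3M+D$.
\end{lemma}
\begin{proof} Choose distinct $t_1,\ldots,t_{2d}\in(1,2)$ and write
\[ \prod_{j=1}^{2d}(t+t_j)=U(t^2)+tV(t^2). \]
By the Hermite--Biehler theorem, the $d$ zeros of $U$ and the $d-1$ zeros of $V$ are negative, simple and interlacing. So for real $t$ the polynomial $U-tV$ has $d$ simple real roots, separated by the zeros of $V$. For $t\in[1,2]$ its value at $0$ is $U(0)(1-t\sum_j t_j^{-1})<0$, so exactly one root is positive. Thus for these $t$ the polynomial
\[ \Gamma(t,Y)=(Y-t^2)\bigl(U(Y)-tV(Y)\bigr) \]
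has two positive roots $Y_1(t)=t^2$ and $Y_2(t)$, and simple negative roots $Y_3(t),\ldots,Y_D(t)$. Since $U(t^2)-tV(t^2)=\prod_j(t_j-t)$, the zeros of $Y_1-Y_2$ are exactly the $t_j$, and they are simple.

Let $[\alpha,\beta]\subset(0,\infty)$ contain all values of $Y_1$ and $Y_2$ on $[1,2]$. Fix $x_0>1/\alpha$ and $L>x_0\beta$. For small $\eta>0$ put
\[ W(x)=\tfrac32+\tfrac12\cos\bigl(M\arg(x-x_0+i\eta)\bigr)=\frac{W_1(x)}{W_0(x)}, \]
where $W_0=((x-x_0)^2+\eta^2)^{M/2}$ and $W_1$ are polynomials of degree $M$. The function $W$ maps $\R$ into $[1,2]$. It takes each value $t_j$ at exactly $M$ points, with non-zero derivative. As $\eta\to0$ these points tend to $x_0$, while $W\to2$ and $W'\to0$ uniformly outside any neighborhood of $x_0$.

Set $P=Ly+1$ and $Q=x(y+1)$, and define
\begin{equation}\label{B}
B=W_0^3Q^D\,\Gamma(W,P/Q)=W_0^3\prod_{k=1}^D\bigl((L-xY_k)y+1-xY_k\bigr),
\end{equation}
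where $Y_k=Y_k(W(x))$. As $\Gamma$ is cubic in $t$, this is a polynomial of degree at most $3M+D$ in $x$. Its roots $y_k=(xY_k-1)/(L-xY_k)$ are the images of the $Y_k$ under a M\"obius transformation. The root $y_k$ is positive exactly when $1<xY_k<L$. This holds for $k=1,2$ in a neighborhood of $x_0$ independent of $\eta$. For small $\eta$, the only multiple roots therefore come from $2dM$ transversal crossings of $y_1$ and $y_2$ in that neighborhood.

Away from $x_0$, the function $xY_k(W(x))$ is $C^1$-close to $xY_k(2)$ on bounded sets, and $Y_1(2)\ne Y_2(2)$. So for $k=1,2$ it crosses each of the levels $1$ and $L$ exactly once. The crossings of level $1$ are at two points $\xi_1<\xi_2$ to the left of the neighborhood, and those of level $L$ are at two points $\xi_3<\xi_4$ to its right. Now (i)--(iv) can be read off from \eqref{B}. For instance, if $xY_k=1$ then $a_1=W_0^3(L-1)\prod_{l\ne k}(1-xY_l)$, and if $xY_k=L$ then $a_{D-1}=W_0^3(1-L)\prod_{l\ne k}(L-xY_l)$.

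For (v), consider the polynomials
\[ y\,x^aW_e(x)P^cQ^{d-1-c},\qquad 0\le a<M,\quad e\in\{0,1\},\quad 0\le c<d. \]
They have the required form. At a node with $W(x)=t$ we have $P/Q=t^2$, so their values are $x^at^{2c+e}$ times the common non-zero factor $yW_0Q^{d-1}$. Polynomials in $t$ of degree less than $2d$ can single out any one value $t_j$. Polynomials in $x$ of degree less than $M$ then interpolate at the $M$ nodes with $W(x)=t_j$. \end{proof}

\begin{theorem}\label{th:large} There is a constant $C$ such that, for every $n$, the numerical range of some $n$-by-$n$ nilpotent matrix has at least $n^2/3-Cn^{3/2}$ flat portions on its boundary. \end{theorem}
\begin{proof} We may assume that $n$ is large. Put $m=\lfloor n/2\rfloor$, $d=\lfloor\sqrt m\rfloor$ and $D=d+1$. Let $M_j$ be the largest even integer with
\[ 3M_j+D\le2\bigl(m-j(D+2)\bigr), \]
and let $s$ be the last index for which $M_s\ge2$. Then
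\begin{equation}\label{count}
4d\sum_{j=1}^sM_j=4d\left(\frac{m^2}{3(d+3)}-O(m)\right)=\frac{n^2}3-O(n^{3/2}).
\end{equation}

{\sl Step 1. The pieces.} For $j=1,\ldots,s$ take the polynomial $B^{(j)}=\sum_ia_i^{(j)}y^i$ given by Lemma~\ref{l:block} with $M=M_j$. Rescale $x$ in each of them so that $\xi_4^{(j)}<\xi_1^{(j+1)}$. Let $J\subset(0,\infty)$ be a compact interval containing all the $\xi_l^{(j)}$ in its interior. Choose $\zeta_j\in(\xi_3^{(j)},\xi_4^{(j)})$ and $\zeta_j'\in(\xi_1^{(j+1)},\xi_2^{(j+1)})$, and put
\begin{align*}
E^{(j)}&=a_D^{(j)}+c\,(x-\zeta_j)(x-\zeta_j')\,y+a_0^{(j+1)}y^2\qquad(j<s),\\
E^{(s)}&=a_D^{(s)}+c\,(\zeta_s-x)\,y+y^2.
\end{align*}
Wherever the middle coefficient vanishes, the outer coefficients have opposite signs. So for a large constant $c>0$ all these quadratics have positive discriminant on $J$.

Our {\em pieces}, listed from the lowest to the highest, are
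\[ B^{(1)},\ E^{(1)},\ B^{(2)},\ E^{(2)},\ \ldots,\ B^{(s)},\ E^{(s)},\ 1+y,\ \ldots,\ 1+y, \]
with enough copies of $1+y$ to make the heights add up to $m$. The last coefficient of each piece is the first coefficient of the next. Identifying these {\em shared} coefficients, we obtain one sequence $a_0(x),\ldots,a_m(x)$ with $a_{m-1}=a_m=1$. By the choice of $M_j$,
\begin{equation}\label{deg} \deg a_i\le2(m-i-1),\qquad i<m. \end{equation}
Parts (iii) and (iv) of Lemma~\ref{l:block} show that
\begin{equation}\label{sign} a_{l-1}(x)a_{l+1}(x)<0\quad\text{whenever a shared coefficient $a_l$ vanishes at } x\in J. \end{equation}
Moreover, at the abscissa of a node of $B^{(j)}$ no shared coefficient vanishes, and all higher pieces have positive coefficients. After an affine change of $x$, we may assume that $J=[-\rho,\rho]$ with $\rho>1$, and that $|x|<1$ at all the nodes.

{\sl Step 2. Gluing.} Number the pieces $\Pi_1,\Pi_2,\ldots$ starting from the highest. Put $e_m=0$, and $e_i=e_{i+1}+k$ if $a_i$ and $a_{i+1}$ belong to $\Pi_k$. For small $\varepsilon>0$ let
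\[ \Phi(x,y)=y^m+(1-y)\sum_{i<m}\varepsilon^{e_i}a_i(x)y^i. \]
The exponent $e_i+ki$ takes its least value, say $\nu_k$, exactly on the indices belonging to $\Pi_k$. If $i_k$ is the lowest of these indices, then
\begin{equation}\label{scale} \varepsilon^{-\nu_k}\Phi(x,\varepsilon^kz)=z^{i_k}\Pi_k(x,z)+O(\varepsilon), \end{equation}
and the left side is a polynomial in $x,z,\varepsilon$.

To retain the nodes, add to each $B^{(j)}$ a polynomial of the form in Lemma~\ref{l:block}(v). Let $\tau$ be the vector of all the added coefficients. This affects neither the shared coefficients nor \eqref{deg}. For small $(\varepsilon,\tau)$, the left side of \eqref{scale} has a unique critical point near each node of $\Pi_k$, and it is a non-degenerate saddle. The critical values depend smoothly on $(\varepsilon,\tau)$ and vanish at $(0,0)$. Their differential in $\tau$ there evaluates the added polynomials at the nodes, up to the non-zero factors $z^{i_k}$. By (v), it is surjective. The implicit function theorem gives $\tau=O(\varepsilon)$ for which all the critical values are zero. We fix this choice. Then \eqref{scale} still holds, and each node of each $B^{(j)}$ gives a node of $\Phi$.

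{\sl Step 3. The roots of $\Phi$.} We claim that, for small $\varepsilon$ and all $x\in J$, the $m$ roots of $\Phi(x,\cdot)$ are real and $O(\varepsilon)$, and that they are simple except at these nodes. By compactness, it suffices to prove this for $x$ in a neighborhood, independent of $\varepsilon$, of a given $x_*\in J$.

By \eqref{scale}, each simple root $z\ne0,\infty$ of $\Pi_k(x_*,\cdot)$ gives a simple real root of $\Phi$, with $y/\varepsilon^k$ close to $z$. So does a root $z=0$ of the lowest piece, for which $i_k=0$.

A double root gives two real roots. Indeed, near it the left side of \eqref{scale} is strictly convex or strictly concave in $z$; suppose it is convex. Its minimum in $z$, as a function of $x$, vanishes together with its derivative at the new node. This function is strictly concave because the Hessian determinant is negative. So the minimum is negative except at the node.

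The remaining roots of the pieces occur in pairs. If the coefficient $a_l$ shared by $\Pi_{k+1}$ and $\Pi_k$ vanishes at $x_*$, then $\Pi_{k+1}$ has a simple root at $\infty$ and $\Pi_k$ has a simple root at $0$. Fix $T$ so large that all finite non-zero roots of the pieces at $x_*$ have modulus in $(1/T,T)$. By \eqref{scale}, for $x$ near $x_*$ and small $\varepsilon$, the quotient $\Phi/y^l$ has the sign of $\pm a_{l-1}$ at $y=\pm T\varepsilon^{k+1}$, and the sign of $\pm a_{l+1}$ at $y=\pm\varepsilon^k/T$. By \eqref{sign}, $\Phi$ has a root in each of the two intervals
\[ T\varepsilon^{k+1}<\pm y<\varepsilon^k/T. \]
We have found $m$ real roots in all, and the claim follows.

At a node of $\Phi$, the double root is the largest root. Indeed, it is the only positive root coming from its own piece, the higher pieces give only negative roots, and the roots coming from the lower pieces are of smaller order in $\varepsilon$.

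{\sl Step 4. The matrix.} Put $G(u,v)=\Phi(u,1-u^2-v^2)$. By \eqref{deg}, $\deg G\le2m$. Because of the factor $1-y$ in $\Phi$, the polynomial $G-1$ is divisible by $u^2+v^2$. Hence
\[ p(u,v,w)=w^nG(u/w,v/w) \]
has the form $w^n+(u^2+v^2)q$.

Let $y_1(x)\ge\dots\ge y_m(x)$ be the roots of $\Phi(x,\cdot)$. On the disk $u^2+v^2\le\rho^2$ we have
\[ G(u,v)=(1-\varepsilon)\prod_{k=1}^m\bigl(1-u^2-v^2-y_k(u)\bigr). \]
For small $\varepsilon$, every factor is positive at the origin and negative on the boundary circle. Two factors vanish simultaneously at only finitely many points. Therefore all but finitely many lines through the origin contain $2m$ distinct zeros of $G$. Since $n\le2m+1$, the roots of $p(u,v,\cdot)$ are all real for a dense set of $(u,v)$, and by continuity for all real $(u,v)$. By Proposition~\ref{p:real}, $p=p_A$ for a nilpotent matrix $A$.

Each node $(x_*,y_*)$ of $\Phi$ constructed above gives two nodes
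\[ \Bigl(x_*,\ \pm\sqrt{1-x_*^2-y_*}\Bigr) \]
of $G$, since $u$ and $1-u^2-v^2$ are local coordinates where $v\ne0$. Join such a point vertically to the $u$-axis, and continue along the axis to the origin. On the vertical part $1-u^2-v^2>y_*=y_1(u)$, except at the starting point. On the horizontal part $1-u^2\ge1-x_*^2>y_1(u)$, for small $\varepsilon$. So Lemma~\ref{l:node} applies to each of these nodes. We conclude that $f(A)\ge2\sum_j2dM_j$, and \eqref{count} completes the proof. \end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} J.~S. Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Stud. 82, Princeton University Press, 1974.

\bibitem{BS} E.~Brown and I.~Spitkovsky, \emph{On flat portions on the boundary of the numerical range}, Linear Algebra Appl. \textbf{390} (2004), 75--109.

\bibitem{BDIM} E.~Brugall\'e, A.~Degtyarev, I.~Itenberg and F.~Mangolte, \emph{Real algebraic curves with large finite number of real points}, arXiv:1807.03992.

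\bibitem{Cox} M.~Cox, W.~M. Grewe, G.~K. Hochrein, L.~J. Patton and I.~M. Spitkovsky, \emph{Non-parallel flat portions on the boundaries of numerical ranges of 4-by-4 nilpotent matrices}, arXiv:2011.13409.

\bibitem{GW} H.-L. Gau and P.~Y. Wu, \emph{Line segments and elliptic arcs on the boundary of a numerical range}, Linear Multilinear Algebra \textbf{56} (2008), 131--142.

\bibitem{HV} J.~W. Helton and V.~Vinnikov, \emph{Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. \textbf{60} (2007), 654--674.

\bibitem{Ka} T.~Kato, \emph{Perturbation theory for linear operators}, Springer, 1966.

\bibitem{KRS} D.~Keeler, L.~Rodman and I.~Spitkovsky, \emph{The numerical range of $3\times3$ matrices}, Linear Algebra Appl. \textbf{252} (1997), 115--139.

\bibitem{Ki} R.~Kippenhahn, \emph{\"Uber den Wertevorrat einer Matrix}, Math. Nachr. \textbf{6} (1951), 193--228.

\bibitem{LPR} A.~S. Lewis, P.~A. Parrilo and M.~V. Ramana, \emph{The Lax conjecture is true}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2495--2499.

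\bibitem{MPST} E.~Militzer, L.~J. Patton, I.~M. Spitkovsky and M.-C. Tsai, \emph{Numerical ranges of 4-by-4 nilpotent matrices: flat portions on the boundary}, arXiv:1511.08916.

\bibitem{Mu} K.~Murasugi, \emph{On a certain numerical invariant of link types}, Trans. Amer. Math. Soc. \textbf{117} (1965), 387--422.

\bibitem{Ne} D.~J. Newman, \emph{Rational approximation to $|x|$}, Michigan Math. J. \textbf{11} (1964), 11--14.

\bibitem{Or99} S.~Yu. Orevkov, \emph{Link theory and oval arrangements of real algebraic curves}, Topology \textbf{38} (1999), 779--810.

\bibitem{Or12} S.~Yu. Orevkov, \emph{Some examples of real algebraic and real pseudoholomorphic curves}, Perspectives in Analysis, Geometry, and Topology, Progr. Math. 296, Birkh\"auser, 2012, 355--387.

\bibitem{Pe} I.~Petrovsky, \emph{On the topology of real plane algebraic curves}, Ann. of Math. \textbf{39} (1938), 189--209.

\bibitem{Ru} L.~Rudolph, \emph{Algebraic functions and closed braids}, Topology \textbf{22} (1983), 191--202.

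\bibitem{Sh} E.~Shustin, \emph{Gluing of singular and critical points}, Topology \textbf{37} (1998), 195--217.

\bibitem{St} J.~Steenbrink, \emph{Intersection form for quasi-homogeneous singularities}, Compositio Math. \textbf{34} (1977), 211--223.

\bibitem{Vi} O.~Ya. Viro, \emph{Gluing of plane real algebraic curves and constructions of curves of degrees 6 and 7}, Lecture Notes in Math. 1060, Springer, 1984, 187--200.

\end{thebibliography}

\end{document}
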